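# Strictifying duality involutions with signed paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shulman proved that every bicategory with a weak duality involution is biequivalent, by a duality pseudofunctor, to a 2-category with a strict duality involution. We give a short direct proof. The 1-cells of the strict 2-category are the paths in a graph with two kinds of vertices and four kinds of edges, and the involution changes signs. The main verification is one equation for each kind of edge. Two of these equations are trivial, and the other two are the axioms of a weak duality involution.

## 1. Introduction

**Theorem** (Shulman [S, Theorem 2.3]). *If $\mathcal A$ is a bicategory with a weak duality involution, then there are a 2-category $\mathcal A'$ with a strict duality involution and a duality pseudofunctor $F:\mathcal A\to\mathcal A'$ that is a biequivalence.*

### Previous work

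The proof in [S, §§3–8] has five stages.

1. Turn $\mathcal A$ into a bicategory enriched in a non-symmetric monoidal 2-category, and verify its pentagon axiom.
2. Strictify it, using either the Yoneda embedding for enriched bicategories [GS] or a general coherence theorem for pseudoalgebras.
3. Complete the result under certain absolute colimits.
4. Extract a strict involution, using generalized multicategories and 2-monad theory.
5. Convert the enriched biequivalence into a duality pseudofunctor, and verify its axiom.

The last paragraph of [S] sketches a shortcut that replaces stages 3 and 4 by taking the representable modules together with their opposites. It still needs stages 1, 2 and 5. This is the simplest earlier proof I know. The later papers [LV] and [Y] quote the theorem from [S].

The analogous theorem for group actions that do not reverse 2-cells is due to Bernaschini, Galindo and Mombelli [BGM, Theorem 3.1]; see also [O, Theorem 2.6]. They first transport the action to an action by 2-functors, and then build a 2-category of coherent group-indexed families of objects.

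### What is new

The contribution of this paper is a proof of the full theorem by one explicit construction. It strictifies the bicategory and the involution at the same time, and it writes down the duality pseudofunctor directly. It uses no enrichment, Yoneda embedding, 2-monad, multicategory or transport of structure, and there is no pentagon to verify. It also shows that the underlying category of $\mathcal A'$ can be taken free on a graph, and that $F$ can be taken to have a retraction $E$ with $EF=1_{\mathcal A}$ exactly.

Taking paths as 1-cells is the standard way to strictify a bicategory [Gu, Chapter 2]. Taking two copies of each object appears in [S], and formal duals are used to strictify other kinds of duality in [NS] and [BMS]. The new ingredients are the particular graph and the reduction of the proof to its edges.

## 2. Conventions and definitions

We write $\circ$ for horizontal composition and whiskering, and $\cdot$ for vertical composition. Both are read from right to left. A pseudonatural transformation $\sigma:P\Rightarrow Q$ has invertible cells
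$$\sigma_f:\sigma_y\circ Pf\Rightarrow Qf\circ\sigma_x\qquad(f:x\to y).$$

We use only the following textbook facts, none of which concerns involutions.

* **Coherence** ([MP], [Gu, Chapter 2]). Parallel formal composites of associators, unitors, constraint cells of pseudofunctors, and their inverses are equal. As in [S], we suppress these cells in $\mathcal A$, and we write $1$ for a composite of them.
* **Equivalences** ([JY, §6.2]). If a 1-cell $e$ is an equivalence, then $e\circ-$ is fully faithful. Pseudofunctors preserve equivalences. A pseudonatural transformation whose components are equivalences is part of a pseudonatural adjoint equivalence.
* **Biequivalences** ([JY, §7.4]). A pseudofunctor is a biequivalence if it is an equivalence on each hom-category and every object of its codomain is equivalent to one in its image.

Here are Definitions 2.1 and 2.2 of [S], written as equations. We write $D$ and $\eta$ for Shulman's $(-)^\circ$ and $\mathfrak y$.

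A pseudofunctor $D:\mathcal A^{\mathrm{co}}\to\mathcal A$ sends $\alpha:f\Rightarrow g$ to $D\alpha:Dg\Rightarrow Df$. For invertible $\alpha$, put
$$\bar D\alpha=(D\alpha)^{-1}:Df\Rightarrow Dg.$$
Whiskering a pseudonatural transformation $\sigma$ by $D$ gives one with components $D\sigma_x$ and cells $\bar D\sigma_f$.

A **weak duality involution** on $\mathcal A$ consists of such a $D$, a pseudonatural adjoint equivalence $\eta:1\Rightarrow D^2$, and invertible 2-cells $\zeta_x:\eta_{Dx}\Rightarrow D\eta_x$ satisfying
$$\bar D\eta_f\cdot(\zeta_y\circ Df)=(D^3f\circ\zeta_x)\cdot\eta_{Df},\tag{D1}$$
$$(\bar D\zeta_x\circ\eta_x)\cdot(\zeta_{Dx}\circ\eta_x)=\eta_{\eta_x}.\tag{D2}$$
Equation (D1) says that $\zeta$ is a modification, and (D2) is its coherence axiom.

A **strict duality involution** on a 2-category $\mathcal B$ is a 2-functor $(-)^*:\mathcal B^{\mathrm{co}}\to\mathcal B$ such that $(-)^{**}$ is the identity.

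When $\mathcal B$ has a strict duality involution, a **duality pseudofunctor** $\mathcal A\to\mathcal B$ consists of

* a pseudofunctor $F$,
* a pseudonatural adjoint equivalence $i:(F-)^*\Rightarrow FD$, and
* invertible 2-cells $\theta_x:i_{Dx}\circ i_x^*\Rightarrow F\eta_x$,

satisfying
$$(F\eta)_f\cdot(\theta_y\circ Ff)=(FD^2f\circ\theta_x)\cdot(i_{Df}\circ i_x^*)\cdot\big(i_{Dy}\circ(i_f^*)^{-1}\big),\tag{F1}$$
$$i_{\eta_x}\cdot\big(i_{D^2x}\circ(\theta_x^*)^{-1}\big)=(F\zeta_x\cdot\theta_{Dx})\circ i_x.\tag{F2}$$
Here $(F\eta)_f$ is $F(\eta_f)$ conjugated by the composition constraints of $F$. Equation (F1) says that $\theta$ is a modification. Equation (F2) is the axiom of [S, Definition 2.2], with the $\eta$ and $\zeta$ of $\mathcal B$ equal to identities. The inverses appear because $(-)^*$ reverses 2-cells.

## 3. The proof

Fix $(\mathcal A,D,\eta,\zeta)$. Any solution must contain objects $Fx$, 1-cells $Ff$ and $i_x$, and the duals of all these. We generate the objects and 1-cells of $\mathcal A'$ freely from exactly this list.

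### Step 1. The 2-category

Form a graph with two vertices $x^+,x^-$ for each object $x$ of $\mathcal A$. It has two edges $f^+,f^-$ for each 1-cell $f:x\to y$, and two edges $u_x^+,u_x^-$ for each object $x$. We evaluate vertices in $\mathcal A$ by
$$Ex^+=x,\qquad Ex^-=Dx.$$
The following table gives the endpoints and the value of each edge. Its last column is used in Step 2.

| edge $p$ | source $X$ | target $Y$ | $Ep$ | $j_p$ |
|---|---|---|---|---|
| $f^+$ | $x^+$ | $y^+$ | $f$ | $1$ |
| $f^-$ | $x^-$ | $y^-$ | $Df$ | $\eta_f$ |
| $u_x^+$ | $x^-$ | $(Dx)^+$ | $1_{Dx}$ | $1$ |
| $u_x^-$ | $x^+$ | $(Dx)^-$ | $\eta_x$ | $\zeta_x$ |

Extend $E$ to paths by composing in $\mathcal A$ with a fixed bracketing. Empty paths go to identities.

The objects of $\mathcal A'$ are the vertices. Its 1-cells are the paths, composed by concatenation. A 2-cell $\alpha:p\Rightarrow q$ between parallel paths is a 2-cell $E\alpha:Ep\Rightarrow Eq$ of $\mathcal A$. The 2-cells compose as in $\mathcal A$, using the canonical isomorphisms $Eq\circ Ep\cong E(qp)$ for horizontal composition.

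By coherence, $\mathcal A'$ is a strict 2-category and $E:\mathcal A'\to\mathcal A$ is a pseudofunctor. By definition, $E$ is fully faithful on hom-categories. Hence **2-cells of $\mathcal A'$ can be defined, and equations between them checked, after applying $E$.**

### Step 2. The duality 2-functor

Changing all signs is an automorphism of the graph. It gives a functor $X\mapsto X^*$, $p\mapsto p^*$ on the category of paths, whose square is the identity. We must extend it to 2-cells. Below, $Ep^*$ means $E(p^*)$, and similarly for objects and 2-cells.

Define equivalences $j_X:EX^*\to DEX$ by
$$j_{x^+}=1_{Dx},\qquad j_{x^-}=\eta_x.$$
For each path $p:X\to Y$ we define an invertible 2-cell
$$j_p:\ j_Y\circ Ep^*\Rightarrow DEp\circ j_X.$$
For the four kinds of edges, in the order of the table, the required types are
$$Df\Rightarrow Df,\qquad \eta_y\circ f\Rightarrow D^2f\circ\eta_x,\qquad \eta_x\Rightarrow\eta_x,\qquad \eta_{Dx}\Rightarrow D\eta_x,$$
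and we use the cells in the last column. We extend to all paths by pasting: $j_p=1$ for empty $p$, and
$$j_{qp}=(DEq\circ j_p)\cdot(j_q\circ Ep^*).\tag{1}$$

Let $\alpha:p\Rightarrow q$ be a 2-cell between paths $X\to Y$. Since $j_Y$ is an equivalence and $j_p$ is invertible, there is a unique $\alpha^*:q^*\Rightarrow p^*$ such that
$$j_p\cdot(j_Y\circ E\alpha^*)=(DE\alpha\circ j_X)\cdot j_q.\tag{2}$$

Uniqueness gives $1^*=1$. Applying (2) twice, it also gives $(\alpha'\cdot\alpha)^*=\alpha^*\cdot\alpha'^*$. For horizontal composition, take $\alpha:p\Rightarrow p'$ between paths $X\to Y$ and $\beta:q\Rightarrow q'$ between paths $Y\to Z$. By (1) and interchange, using (2) first for $\beta$ and then for $\alpha$,
$$\begin{aligned}
j_{qp}\cdot(j_Z\circ E\beta^*\circ E\alpha^*)
&=(DEq\circ j_p)\cdot(DE\beta\circ j_Y\circ E\alpha^*)\cdot(j_{q'}\circ Ep'^*)\\
&=(DE\beta\circ DE\alpha\circ j_X)\cdot j_{q'p'}.
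\end{aligned}$$
So $(\beta\circ\alpha)^*=\beta^*\circ\alpha^*$, again by uniqueness.

Thus $(-)^*:\mathcal A'^{\,\mathrm{co}}\to\mathcal A'$ is a strict 2-functor. Equations (1) and (2) now say that $j$ is a pseudonatural transformation $E(-)^*\Rightarrow DE$.

### Step 3. It is a strict involution

We must show that $\alpha^{**}=\alpha$. Let $k$ be the composite pseudonatural transformation
$$E(-)^{**}\Longrightarrow DE(-)^*\Longrightarrow D^2E$$
of $j$ whiskered by $(-)^*$ and $j$ whiskered by $D$. Explicitly,
$$k_X=Dj_X\circ j_{X^*},\qquad k_p=(\bar Dj_p\circ j_{X^*})\cdot(Dj_Y\circ j_{p^*}).$$
In particular $k_{x^+}=\eta_x$ and $k_{x^-}=D\eta_x$. So we may define invertible 2-cells $t_X:\eta_{EX}\Rightarrow k_X$ by
$$t_{x^+}=1,\qquad t_{x^-}=\zeta_x.$$

We claim that every path $p:X\to Y$ satisfies
$$k_p\cdot(t_Y\circ Ep)=(D^2Ep\circ t_X)\cdot\eta_{Ep}.\tag{3}$$
Since $k$ and $\eta$ are pseudonatural, (3) holds for empty paths, and its instances for $p$ and $q$ paste to give its instance for $qp$. So it suffices to check edges.

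| $p$ | $t_X$ | $t_Y$ | $k_p$ | equation (3) |
|---|---|---|---|---|
| $f^+$ | $1$ | $1$ | $\eta_f$ | $\eta_f=\eta_f$ |
| $f^-$ | $\zeta_x$ | $\zeta_y$ | $\bar D\eta_f$ | (D1) |
| $u_x^+$ | $\zeta_x$ | $1$ | $\zeta_x$ | $\zeta_x=\zeta_x$ |
| $u_x^-$ | $1$ | $\zeta_{Dx}$ | $\bar D\zeta_x\circ\eta_x$ | (D2) |

The third row uses the unit axiom $\eta_{1_{Dx}}=1$ of a pseudonatural transformation. This proves (3).

Now let $\alpha:p\Rightarrow q$. Naturality of $k$ with respect to $\alpha$ says
$$k_Y\circ E\alpha^{**}=k_q^{-1}\cdot(D^2E\alpha\circ k_X)\cdot k_p.$$
Conjugate both sides by $t_Y$, and use (3) for $p$ and $q$. The two copies of $t_X$ cancel by interchange, leaving
$$\eta_{EY}\circ E\alpha^{**}=\eta_{Eq}^{-1}\cdot(D^2E\alpha\circ\eta_{EX})\cdot\eta_{Ep}.$$
By naturality of $\eta$, the right side equals $\eta_{EY}\circ E\alpha$. Since $\eta_{EY}$ is an equivalence, $E\alpha^{**}=E\alpha$, and hence $\alpha^{**}=\alpha$.

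So $(-)^*$ is a strict duality involution on $\mathcal A'$.

### Step 4. The pseudofunctor and its duality structure

Define $F:\mathcal A\to\mathcal A'$ by
$$Fx=x^+,\qquad Ff=f^+,\qquad E(F\alpha)=\alpha.$$
Its constraints $g^+f^+\Rightarrow(g\circ f)^+$ and $1_{x^+}\Rightarrow(1_x)^+$ are the 2-cells that $E$ sends to identities. After applying $E$, the pseudofunctor axioms for $F$ become those for $1_{\mathcal A}$. So $F$ is a pseudofunctor and $EF=1_{\mathcal A}$.

If $\alpha:p\Rightarrow q$ is a 2-cell between paths whose target $Y$ has sign $+$, then $j_Y=1$ and (2) reads
$$E\alpha^*=j_p^{-1}\cdot(DE\alpha\circ j_X)\cdot j_q.\tag{4}$$
On paths made of edges $f^+$, the cells $j_p$ are just the suppressed constraints of $D$. For example, $j_{g^+f^+}$ is the constraint $Dg\circ Df\cong D(g\circ f)$. Applying (4) to the cells $F\alpha$ and to the constraints of $F$ therefore shows that $E(F-)^*=D$ as pseudofunctors. Also $EFD=D$.

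Put
$$i_x=u_x^+:(Fx)^*\to FDx,$$
and let
$$i_f:\ u_y^+f^-\Rightarrow(Df)^+u_x^+,\qquad\theta_x:\ u_{Dx}^+u_x^-\Rightarrow(\eta_x)^+$$
be the invertible 2-cells determined by
$$Ei_f=1_{Df},\qquad E\theta_x=1_{\eta_x}.$$
The image of $i$ under $E$ is the identity transformation of $D$, so $i$ is pseudonatural.

By (1) and the first table, the cells $j_p$ at the source and target of $i_f$ are $\eta_f$ and $1$. At the source and target of $\theta_x$ they are $\zeta_x$ and $1$. Hence (4) gives
$$Ei_f^*=\eta_f^{-1},\qquad E\theta_x^*=\zeta_x^{-1}.$$
Consequently $E$ sends both sides of (F1) to $\eta_f$, and both sides of (F2) to $\zeta_x$. So (F1) and (F2) hold.

### Step 5. The equivalences

We adjoined no inverses for the edges $i_x=u_x^+$, but they are equivalences nonetheless, by the usual two-out-of-six argument. Consider
$$x^-\xrightarrow{\ a=u_x^+\ }(Dx)^+\xrightarrow{\ b=u_{Dx}^-\ }(D^2x)^-\xrightarrow{\ c=u_{D^2x}^+\ }(D^3x)^+.$$
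The cells $\theta_x^*$ and $\theta_{Dx}$ give
$$ba\cong(F\eta_x)^*,\qquad cb\cong F\eta_{Dx}.$$
Pseudofunctors preserve equivalences, so $ba$ and $cb$ are equivalences. Then $b$ has both a right and a left inverse up to isomorphism, so $b$ is an equivalence. Hence $a=i_x$ is one too.

It follows that $i$ is part of a pseudonatural adjoint equivalence. With Step 4, this makes $(F,i,\theta)$ a duality pseudofunctor.

Finally, $E$ is fully faithful on hom-categories and $EF=1_{\mathcal A}$. So $F$ is fully faithful on hom-categories, and each path $p:x^+\to y^+$ is isomorphic to $FEp$, which has the same image under $E$. Every object of $\mathcal A'$ is either $x^+=Fx$, or $x^-$, which is equivalent to $FDx$ by $i_x$. Therefore $F$ is a biequivalence. $\blacksquare$
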